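\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pui}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Fl}{Fl}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title[Real conics through a point]{Real conics through a point with incidence and tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the conics in $\PP^n$ that pass through a point, meet linear subspaces of arbitrary dimensions, and are tangent to any number of hyperplanes. We prove that every enumerative problem of this kind is maximal: for suitable real conditions in general position, all of its complex solutions are real. For problems with a point condition, this extends the theorem of Brugall\'e and Puignau on incidence conditions to all characteristic numbers of conics.
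\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Background and related work}
The conics in $\PP^n$ form a family of dimension $3n-1$. Meeting a linear subspace of codimension $c$ imposes $c-1$ conditions on a conic, and being tangent to a hyperplane imposes one. The numbers of smooth conics satisfying $3n-1$ general conditions of these two kinds are the \emph{characteristic numbers} of conics. Schubert computed them for $n=3$ \cite[\S20]{schubert}, and Pandharipande gave an algorithm for all $n$ \cite{pand}.

An enumerative problem is \emph{maximal}, or \emph{fully real}, if there are real conditions in general position for which every complex solution is real. Fulton asked how many solutions of an enumerative problem can be real \cite[\S7.2]{fulton-cbms}. Sottile proved that all Schubert problems for lines in $\PP^n$ are maximal \cite{sottile-lines}, and Vakil extended this to all Grassmannians \cite{vakil}. Using tropical floor decompositions, Brugall\'e and Mikhalkin showed that the $92$ conics meeting eight lines in $\PP^3$ can all be real \cite{BM}. Brugall\'e and Puignau then proved that every incidence problem for conics in $\PP^n$ is maximal \cite[Theorem 1.1]{BP}. In the introduction to that paper they proposed the study of problems with tangency conditions.

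Less is known about tangency. In the plane, Ronga, Tognoli and Vust showed that the $3264$ conics tangent to five conics can all be real \cite{RTV}; see \cite{BBM} for a tropical interpretation. Bertrand proved maximality for plane curves of any degree that pass through points and are tangent to two lines \cite{bertrand}. For quadric surfaces, Brysiewicz, Fevola and Sturmfels verified maximality of $46$ of the $55$ characteristic numbers by certified computation \cite{BFS}. All of these results concern a fixed ambient dimension.

In this paper we allow any ambient dimension, subspaces of any dimensions, and any number of tangent hyperplanes. Our one hypothesis is that at least one of the subspaces is a point.

\subsection{Our approach and results}
A point imposes $n-1$ conditions on a conic, so $2n$ conditions remain.

\begin{thm}[See Theorem \ref{thm:real}]\label{thm:main}
Let $n\geq 2$ and $r,k\geq 0$, and let $c_1,\ldots,c_k$ be integers with $2\leq c_i\leq n$ and
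\[
r+\sum_{i=1}^k (c_i-1)=2n.
\]
There exist a real point $O$, real linear subspaces $A_i$ of codimension $c_i$, and $r$ real hyperplanes, in general position in $\PP^n$, such that every smooth complex conic that passes through $O$, meets each $A_i$, and is tangent to the $r$ hyperplanes is real.
\end{thm}

General position means here that the number of solutions equals the characteristic number. The case $r=0$ is contained in \cite[Theorem 1.1]{BP}, so we assume from now on that $r\geq 1$. We do not settle the problems in which no subspace is a point; see Remark \ref{rem:open}.

Projection from $O$ turns a conic through $O$ into a line with a marked point. We move the subspaces $A_i$ towards $O$ at different speeds, as in the floor decompositions of \cite{BM,BP}, and leave the hyperplanes where they are. The valuations of a solution then follow one of three patterns, each of which leads to a problem about lines with marked points. We make all of these problems real at once by degenerating their conditions one at a time to a fixed flag, a method due to Sottile \cite{sottile-lines,sottile-flag}.

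Brugall\'e and Puignau obtain reality by arranging that distinct solutions have distinct tropical limits. In our degeneration many solutions share a limit, and separating them requires square roots. The main task is to make all the radicands positive for a single configuration. We do this in two steps. First, we choose the hyperplanes close to a special position in which the tangency equations become a triangular system of sums of squares (Proposition \ref{prop:hyper}). Second, we order the equations of the $A_i$ so that each remaining radicand is a quotient of two quantities with the same sign (Proposition \ref{prop:sign}).

\subsection{Organization}
In \S\ref{sec:prelim} we set up coordinates and recall the transversality and lifting statements that we need. We choose the hyperplanes in \S\ref{sec:tan} and treat lines with marked points in \S\ref{sec:lines}. In \S\ref{sec:conics} we choose the subspaces $A_i$ and prove Theorem \ref{thm:main}. The following example is continued in Examples \ref{ex:two} and \ref{ex:three}.

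\begin{ex}[Conics in $\PP^3$]\label{ex:one}
For $r=1,\ldots,6$, the numbers of conics in $\PP^3$ that pass through a point, meet $6-r$ lines, and are tangent to $r$ planes are $24,28,24,16,8,4$ \cite[\S20]{schubert}. By Theorem \ref{thm:main}, each of these numbers is attained by real conics.
\end{ex}

\section{Preliminaries}\label{sec:prelim}
\subsection{Coordinates for conics}
Write the points of $\PP^n$ as $[x:z]$, where $x=(x_1,\ldots,x_n)$ lies in an $n$-dimensional vector space $V$. Set $m=r-1$. After a projective transformation, a general configuration has the form
\[
O=[0:1],\qquad H_0=\{z=0\},\qquad H_l=\{z=v_l(x)\}\quad (1\leq l\leq m),
\]
where the $v_l$ are linear forms on $V$. Each $A_i$ is cut out by $d_i:=c_i-1$ linear forms in $x$, together with one equation expressing $z$ as a linear form in $x$. Note that
\begin{equation}\label{eqn:d}
d:=d_1+\cdots+d_k=2n-1-m.
\end{equation}

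Let $\Fl$ be the variety of \emph{flags} $(L,[\xi])$, where $L\subset V$ is a two-dimensional subspace and $[\xi]\in\PP(L)$. It has dimension $2n-3$. Let $\cC$ be the variety of smooth conics through $O$ that are tangent to $H_0$. Projection from $O$ maps such a conic isomorphically onto a line $\PP(L)$, and we let $[\xi]$ be the image of $O$. For any basis $\xi,\eta$ of $L$, the conic has a unique parametrization of the form
\begin{equation}\label{eqn:param}
u\longmapsto [\,\eta+u\xi:\lambda(u-\alpha)^2\,],\qquad \lambda\neq 0,
\end{equation}
with $u=\infty$ mapping to $O$. Indeed, the last coordinate is a polynomial of degree two in $u$, and tangency to $H_0$ says that it has a double root. Thus $\cC\to\Fl$ is a locally trivial fibration with fiber coordinates $\alpha,\lambda$, and $\dim\cC=2n-1$.

We set $o=\eta+\alpha\xi$. The conic is tangent to $H_l$ if and only if the polynomial $\lambda(u-\alpha)^2-v_l(\xi)(u-\alpha)-v_l(o)$ has a double root, that is,
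\begin{equation}\label{eqn:tan}
v_l(\xi)^2+4\lambda\, v_l(o)=0.
\end{equation}

\subsection{General position}
We call a collection of linear forms on $V$ \emph{generic} if their coefficients are algebraically independent over $\QQ$. Let $Y$ be a smooth irreducible variety over $\QQ$. A linear form $f$ can impose a \emph{condition} on $Y$ in two ways. Given a morphism $q:Y\to\PP(V)$ defined over $\QQ$, we may require $f(q)=0$. Given a morphism $Y\to\cC$ defined over $\QQ$, we may require the conic to be tangent to $\{z=f(x)\}$.

\begin{lemma}\label{lemma:generic}
Impose $e$ conditions on $Y$ using a generic collection of $e$ linear forms. If $e>\dim Y$, there are no solutions. If $e=\dim Y$, there are finitely many solutions, all of them are transverse, and none lies on a proper closed subvariety of $Y$ defined over $\QQ$.
\end{lemma}
\begin{proof}
The differential of each equation with respect to its own form $f$ is the vector $q$, or the vector $2f(\xi)\xi+4\lambda o$. Both are non-zero. Hence the equations cut out a smooth subscheme of codimension $e$ in $Y\times (V^*)^e$. Generic smoothness for its projection to $(V^*)^e$ gives all claims but the last. For the last, stratify the subvariety by smooth varieties and apply the first claim.
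\end{proof}

\subsection{Puiseux series and lifting}
Let $R$ be a real closed field and $C=R(\sqrt{-1})$. The field $R\pui{t}$ of Puiseux series is real closed, with $t$ a positive infinitesimal, and its algebraic closure is $C\pui{t}$. We write $|\cdot|$ for the $t$-adic absolute value, so $|t|<1$. An element $y$ with $|y|\leq 1$ has a \emph{reduction} $\bar y\in C$, as does any point of a projective variety defined over $C$. A point is \emph{real} if it is fixed by conjugation. A real series with positive reduction is positive.

\begin{lemma}\label{lemma:lift}
Consider $e$ equations on a smooth $R$-variety $Y$ of dimension $e$, with coefficients in the valuation ring of $R\pui{t}$. Let $P$ be a solution over $C\pui{t}$ that has a reduction $\bar P$ in $Y$. If $\bar P$ is a real and transverse solution of the reduced equations, then $P$ is real.
\end{lemma}
\begin{proof}
The conjugate of $P$ is a solution with the same reduction. It equals $P$ by the uniqueness part of Hensel's lemma.
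\end{proof}

\section{Tangency Conditions}\label{sec:tan}
\subsection{Reductions}
Let $v_1,\ldots,v_m$ have coefficients in $R$, and consider a conic in $\cC$ over $C\pui{t}$ that is tangent to $H_1,\ldots,H_m$. Choose the basis $\xi,\eta$ in \eqref{eqn:param} so that $\bar\xi$ and $\bar\eta$ exist and are linearly independent. We call such a basis \emph{integral}.

\begin{lemma}\label{lemma:cases}
Exactly one of the following holds.
\begin{enumerate}[(I)]
\item $|\alpha|\leq 1$ and $|\lambda|=1$, so the conic has a reduction in $\cC$.
\item $|\alpha|\leq 1$, $|\lambda|>1$, and $v_l(\bar o)=0$ for all $l$.
\item $|\alpha|>1$, the element $\mu=\lambda\alpha$ satisfies $|\mu|=1$, and there is a non-empty set $\Lambda\subset\{1,\ldots,m\}$ with $v_l(\bar\xi)=-4\bar\mu$ for $l\in\Lambda$ and $v_l(\bar\xi)=0$ for $l\notin\Lambda$.
\item $|\alpha|>1$ or $|\lambda|<1$, and $v_l(\bar\xi)=0$ for all $l$.
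\end{enumerate}
\end{lemma}
\begin{proof}
If $|\alpha|\leq 1$, this is immediate from \eqref{eqn:tan}. If $|\alpha|>1$, rewrite \eqref{eqn:tan} as
\begin{equation}\label{eqn:tan2}
v_l(\xi)^2+4\mu\left(v_l(\xi)+\alpha^{-1}v_l(\eta)\right)=0.
\end{equation}
For $|\mu|\neq 1$ this gives $v_l(\bar\xi)=0$. For $|\mu|=1$ it gives $v_l(\bar\xi)(v_l(\bar\xi)+4\bar\mu)=0$.
\end{proof}

In case (III), fix $l_0\in\Lambda$. Then $\bar\xi$ is a zero of the $m-1$ forms
\begin{equation}\label{eqn:forms}
v_l\quad (l\notin\Lambda),\qquad v_l-v_{l_0}\quad (l\in\Lambda\setminus\{l_0\}).
\end{equation}
If the $v_l$ belong to a generic collection, the collection stays generic when we replace them by the forms \eqref{eqn:forms}.

\subsection{Choosing the hyperplanes}
Let $E_\nu\subset V$ be the span of the first $\nu$ basis vectors. A two-dimensional subspace $L$ has \emph{pivots} $a<b$ if $a$ is minimal with $L\cap E_a\neq 0$ and $b$ is minimal with $L\subset E_b$. We call $p=\PP(L\cap E_a)$ the \emph{pivot point} of $L$. The flags with given pivots form two Schubert cells of $\Fl$. The cell where $[\xi]=p$ has dimension $a+b-3$, and the cell where $[\xi]\neq p$ has dimension $a+b-2$.

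\begin{prop}\label{prop:hyper}
There are generic forms $v_1,\ldots,v_m$ with coefficients in $\RR$ that have the following property. If a conic in $\cC(\CC)$ is tangent to $H_1,\ldots,H_m$ and its flag lies in a Schubert cell of dimension $m-2$, then the conic is real.
\end{prop}
\begin{proof}
Set $x_\nu=0$ for $\nu>n$, and put
\[
f_l^0=x_{m+1-l}-\sum_{\nu>m+1-l}x_\nu,\qquad v_l=x_l+\epsilon f_l\qquad (1\leq l\leq m).
\]
We show that the property holds when $\epsilon>0$ is small and each $f_l$ is a real form close to $f_l^0$. For fixed $\epsilon$ this describes an open set of real tuples $(v_l)$, and such a set contains a generic tuple. There are finitely many cells, so we may treat them one at a time.

Fix a cell of dimension $m-2$ with pivots $a<b$. Set $\omega=\lambda o$. The conic \eqref{eqn:param} can be reparametrized as $u\mapsto[\omega+u\xi:u^2]$. It is therefore determined by the pair $(\xi,\omega)$, up to the scaling $(\xi,\omega)\mapsto(\theta\xi,\theta^2\omega)$. Both vectors lie in $E_b$, where $x_l$ vanishes for $l>b$. We divide the equations \eqref{eqn:tan} with $l>b$ by $\epsilon$. The resulting system depends polynomially on $\epsilon$ and the $f_l$. For $\epsilon=0$ and $f_l=f_l^0$ it is equivalent to
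\begin{equation}\label{eqn:limit}
4\omega_l=-\xi_l^2\quad (1\leq l\leq b),\qquad\quad
\xi_l^2=\sum_{l<\nu\leq b}\xi_\nu^2\quad (1\leq l\leq m-b).
\end{equation}

Suppose first that $[\xi]=p$ on the cell, so that $m-b=a-1$. We view $(\xi,\omega)\in E_a\times E_b$ as a point of a weighted projective space of dimension $m$. If $\xi_a=0$, then \eqref{eqn:limit} forces all coordinates to vanish, so we may set $\xi_a=1$. Now $\xi_{a-1},\ldots,\xi_1$ are in turn square roots of positive numbers, and they determine $\omega$. Hence \eqref{eqn:limit} has $2^{a-1}$ solutions, all real and transverse. By compactness and the implicit function theorem, all solutions of a nearby real system are real.

Suppose next that $[\xi]\neq p$, so that $m-b=a$. Write $\omega=\kappa\xi+\pi$ with $\pi\in E_a$. We view $(\xi,\kappa,\pi)\in E_b\times\CC\times E_a$ as a point of a weighted projective space of dimension $m$, with weights $1,1,2$. For $a<l\leq b$, the equations \eqref{eqn:limit} read $\xi_l(\xi_l+4\kappa)=0$. If $\kappa=0$, then all coordinates vanish, so we may set $\kappa=1$. Then $\xi_l\in\{0,-4\}$ for $a<l\leq b$. If one of these coordinates is non-zero, then $\xi_a,\ldots,\xi_1$ are in turn square roots of positive numbers. This gives $2^b-2^a$ real transverse solutions.

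The only other solution is $\xi=\pi=0$. Its local ring is
\[
\CC[\xi_1,\ldots,\xi_a]/(\xi_1^2,\ldots,\xi_a^2),
\]
which has length $2^a$. This point solves the system for all $\epsilon$ and $f_l$. Moreover, the linear parts of the $a+b$ equations at this point are always linear forms in the $b$ coordinates of $\xi+\pi$. After taking linear combinations, we may thus assume that $a$ of the equations vanish to order at least two. The point then has multiplicity at least $2^a$ in every nearby system \cite[Corollary 12.4]{fulton}. By conservation of number, a nearby system has no other solution close to it. The point itself is not a conic, so all conics solving a nearby real system are again real.
\end{proof}

For the rest of the paper we fix $v_1,\ldots,v_m$ as in Proposition \ref{prop:hyper}.

\begin{ex}[Example \ref{ex:one} continued]\label{ex:two}
For $n=3$ and $r=6$, the relevant cell is the open one, with $(a,b)=(2,3)$. The four conics come from the solutions $\xi=(\pm4\sqrt2,\pm4,-4)$ of \eqref{eqn:limit}.
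\end{ex}

\section{Lines with Marked Points}\label{sec:lines}
\subsection{Setup}
Let $B=c_1+\cdots+c_k$. Define real closed fields by
\[
R_B=\RR,\qquad R_{s-1}=R_s\pui{t_s}\quad (1\leq s\leq B),
\]
and let $C_s=R_s(\sqrt{-1})$. Thus $t_s$ is infinitesimal with respect to $t_{s+1},\ldots,t_B$. Choose positive real numbers $\gamma_{s\nu}$ that, together with the coefficients of the $v_l$, are algebraically independent over $\QQ$. Set
\[
h_s=\sum_{\nu=1}^n\gamma_{s\nu}\,t_s^{\,n-\nu}x_\nu\qquad (1\leq s\leq B).
\]
The collection of all $h_s$ and $v_l$ is generic. On the subspace $E_\nu$ we have
\begin{equation}\label{eqn:lead}
t_s^{\,\nu-n}h_s=\gamma_{s\nu}x_\nu+O(t_s).
\end{equation}

Let $\cM$ be the variety parametrizing a two-dimensional subspace $L\subset V$ together with a fixed positive number of labeled points of $\PP(L)$, which need not be distinct. One of these \emph{marked points} is distinguished and denoted by $q_0$. We stratify $\cM$ by recording the pivots of $L$ and all equalities among the marked points and the pivot point. The strata are smooth, irreducible, and defined over $\QQ$. A marked point is \emph{free} on a stratum if it differs from the pivot point and from all other marked points.

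\begin{defn}\label{defn:problem}
A \emph{line problem} on a stratum $S$ consists of the following conditions. First, some of the forms $h_s$ are each \emph{attached} to one marked point and required to vanish there. Second, there is a \emph{final condition} of one of two kinds.
\begin{enumerate}
\item[(L)] The point $q_0$ is a zero of $e$ forms with coefficients in $\RR$, which together with the $h_s$ are generic.
\item[(T)] A conic in $\cC$ with flag $(L,q_0)$ is tangent to $H_1,\ldots,H_m$. Here we set $e=m-2$, and we regard the conic as part of the solution.
\end{enumerate}
We require the number of attached forms to be $\dim S-e$.
\end{defn}

By Lemma \ref{lemma:generic}, applied to $S$ or to $S\times_{\Fl}\cC$, a line problem has finitely many solutions, all transverse. If every attached form has index greater than $s$, the solutions are therefore defined over $C_s$. If $e<0$, there are no solutions.

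\subsection{Reality}
We remove the attached forms one at a time.

\begin{lemma}\label{lemma:step}
Let $P$ be a solution of a line problem on $S$. Let $h_s$ be the attached form of smallest index, and let $q$ be the marked point to which it is attached.
\begin{enumerate}
\item The solution $P$ has a reduction $\bar P$ over $C_s$. This solves a line problem on a stratum $S'$, whose conditions are obtained by omitting $h_s$.
\item A marked point other than $q$ that is free on $S$ is also free on $S'$.
\item If $\bar P$ is real, then $P$ is real.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a<b$ be the pivots of $S$. Let $\widetilde S$ parametrize a point $p\in\PP(E_a)$, a subspace $L$ with $p\subset L\subset E_b$, and marked points on $\PP(L)$, subject to the equalities that hold on $S$. This is a tower of projective bundles containing $S$ as a dense open subset. The reduction in $\widetilde S$ of the marked line underlying $P$ satisfies the remaining attached forms. By \eqref{eqn:lead}, it also lies on the divisor $\{x_\nu(q)=0\}$, where $\nu=a$ if $q=p$ on $S$, and $\nu=b$ otherwise.

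This divisor is reduced and has smooth components. If $q=p$, it is $\{p\subset E_{a-1}\}$. Otherwise $x_b(q)$ is the composition of the map of line bundles $q\to L/p$ with the linear form on $L/p$ induced by $x_b$, so the divisor is
\[
\{q=p\}+\{L\subset E_{b-1}\}.
\]
With one exception, each non-empty component $D$ is the tower $\widetilde{S'}$ of a stratum $S'$. This stratum is obtained from $S$ by lowering one pivot, or by imposing $q=p$. The exception is $D=\{L\subset E_a\}$ for $b=a+1$, where $p$ is an arbitrary point of $\PP(L)$. If some marked point equals $p$ on $S$, then $D$ embeds in $\cM$. It then contains as a dense open subset the stratum $S'$ with pivots $a-1<a$, with the same equalities among marked points as $S$, and with no marked point equal to the pivot point. If no marked point equals $p$, then the fibers of $D\to\cM$ are projective lines.

Suppose that the final condition is (T), so $m\geq 2$. We claim that the conic is in case (I) of Lemma \ref{lemma:cases}. We have $\dim D=\dim S-1$, and there are $\dim D-(m-2)$ remaining attached forms. In cases (III) and (IV), the reduction of $q_0$ would be a zero of at least $m-1$ further generic forms. In case (II), we would obtain $m$ further conditions on the $\PP^1$-bundle $\PP(L)$ over $D$. Both are impossible by Lemma \ref{lemma:generic}.

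For either final condition, $\bar P$ thus exists and solves the remaining conditions over some component $D$. By Lemma \ref{lemma:generic}, these conditions have finitely many solutions over $D$, so the fibers of $D\to\cM$ are not lines. By the same lemma, $\bar P$ is a transverse solution, it lies over $S'$, and it lies over no other component. This proves (1), and (2) follows from the description of $S'$. Since $x_\nu(q)$ is a local equation for $D$ at $\bar P$, Lemma \ref{lemma:lift} gives (3).
\end{proof}

\begin{prop}\label{prop:lines}
All solutions of a line problem are real.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:step} and induction, we may assume that there are no attached forms. The maps $S\to\PP(V)$ and $S\to\Fl$ given by $q_0$ and $(L,q_0)$ have irreducible fibers. For (L), the set of solutions is the preimage of a linear space under the first map, whose image is an affine cell $\PP(E_\nu)\setminus\PP(E_{\nu-1})$. Being finite, this set has at most one element, which is then real.

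For (T), suppose that there is a solution. The fibers of the second map all have the same dimension, so by finiteness they are points. Thus $S$ maps bijectively onto a Schubert cell of dimension $m-2$. The conic is real by Proposition \ref{prop:hyper}, and its flag determines the point of $S$.
\end{proof}

\section{Real Conics}\label{sec:conics}
\subsection{Setup}
Order the codimensions so that
\begin{equation}\label{eqn:order}
d_1\geq d_i\qquad\text{for all } i.
\end{equation}
Divide $h_1,\ldots,h_d$ into consecutive blocks $w_1,\ldots,w_k$ of sizes $d_1,\ldots,d_k$. Name the remaining forms $g_i=h_{d+i}$ for $1\leq i\leq k$. Over the real closed field $R_0\pui{\tau}$, set
\[
A_i=\{w_i(x)=0,\ \tau^iz=g_i(x)\}.
\]
By a \emph{solution} we now mean a conic in $\cC$ over $C_0\pui{\tau}$ that is tangent to $H_1,\ldots,H_m$ and meets every $A_i$. Absolute values and bars refer to $\tau$.

Fix a solution and an integral basis $\xi,\eta$. Since $O\notin A_i$, there are scalars $u_i$ such that the vectors $q_i=\eta+u_i\xi$ satisfy
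\begin{equation}\label{eqn:inc}
w_i(q_i)=0,\qquad \tau^i\lambda(u_i-\alpha)^2=g_i(q_i).
\end{equation}
We say that the index $i$ is
\begin{itemize}
\item \emph{polar} if $|u_i|>1$, in which case $w_i(\bar\xi)=0$;
\item \emph{vertical} if $|u_i|\leq 1$ and $g_i(\bar q_i)=0$;
\item \emph{horizontal} if $|u_i|\leq 1$ and $g_i(\bar q_i)\neq 0$.
\end{itemize}
For a horizontal index, \eqref{eqn:inc} gives
\begin{equation}\label{eqn:hor}
|\tau^i\lambda|\,|u_i-\alpha|^2=1.
\end{equation}
A change of integral basis multiplies $\lambda$ by a unit and applies the same invertible integral affine transformation to $\alpha$ and the $u_i$. It therefore preserves these three classes of indices and the four cases of Lemma \ref{lemma:cases}.

\subsection{Three types of solutions}
We associate a marked line to our solution. On $\PP(\bar L)$ we mark $\bar\xi$, and we attach to it the forms $w_i$ for all polar $i$. For each vertical $i$ we mark $\bar q_i$, and we attach to it $w_i$ and $g_i$. The remaining data depend on the case of Lemma \ref{lemma:cases}.

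\begin{prop}\label{prop:types}
Case (IV) does not occur. In the other cases, the following additional data give a real solution of a line problem on the open stratum.
\begin{enumerate}[(I)]
\item There is no horizontal index. The final condition is (T), with $q_0=\bar\xi$ and the reduction of the conic.
\item The horizontal indices are $1,\ldots,j$, where $|\tau^j\lambda|=1$. We mark $q_0=\bar o$ and attach $w_1,\ldots,w_{j-1}$ to it. We mark $\bar q_j$ and attach $w_j$ to it. The final condition is (L), with the forms $v_1,\ldots,v_m$.
\item There is exactly one horizontal index $j$, and $|\tau^j\alpha|=1$. We mark $\bar q_j$ and attach $w_j$ to it. The final condition is (L), with $q_0=\bar\xi$ and the forms \eqref{eqn:forms}.
\end{enumerate}
In each case, $g_i(\bar\xi)\neq 0$ for all polar $i$.
\end{prop}
\begin{proof}
By \eqref{eqn:hor}, there is no horizontal index if $|\alpha|\leq 1$ and $|\lambda|\leq 1$, and there is at most one if $|\alpha|>1$. In case (II), there is at most one horizontal index with $|u_i-\alpha|=1$, and every other horizontal index has $\bar q_i=\bar o$. In that case we mark $\bar o$ and attach to it the forms $w_i$ of these other indices. In every case at most one horizontal index $j$ is left. If it exists, we mark $\bar q_j$, attach $w_j$ to it, and set $\delta=1$. Otherwise we set $\delta=0$.

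We now count parameters and conditions. Each vertical index contributes one parameter $\bar q_i$ and one condition $g_i$, and we omit both. The forms $w_i$ impose $2n-1-m$ conditions by \eqref{eqn:d}, and Lemma \ref{lemma:cases} supplies the rest.
\[
\begin{array}{lcccc}
\toprule
&\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}\\
\midrule
\text{parameters}&2n-1&2n-2+\delta&2n-3+\delta&2n-3+\delta\\
\text{conditions}&2n-1&2n-1&2n-2&2n-1\\
\bottomrule
\end{array}
\]
By Lemma \ref{lemma:generic}, case (IV) is impossible, and $\delta=1$ in cases (II) and (III). The same lemma shows that the marked line lies in the open stratum, and that no additional equation $g_i(\bar\xi)=0$ holds for polar $i$. Reality follows from Proposition \ref{prop:lines}. The values of $|\tau^j\lambda|$ and $|\tau^j\alpha|$ follow from \eqref{eqn:hor}.

It remains to identify the horizontal indices in case (II). A horizontal index has $|\tau^i\lambda|\geq 1$, so $i\leq j$. Conversely, let $i<j$. Then $|\tau^i\lambda|>1$. Since $|g_i(q_i)|\leq\max(1,|u_i|)$, equation \eqref{eqn:inc} forces $|u_i-\alpha|<1$. Thus $i$ is not polar, and $\bar q_i=\bar o$. The marked points are distinct on the open stratum, so $i$ is not vertical either.
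\end{proof}

\subsection{A sign condition}
From now on we normalize the basis by
\[
x_n(\xi)=1,\qquad x_n(\eta)=0,\qquad x_{n-1}(\eta)=1.
\]
This basis is integral because the reduced marked line lies in the open stratum. The other $2n-3$ entries of $\xi$ and $\eta$ are affine coordinates on $\Fl$ defined over $\QQ$. In particular, the vectors $\bar o$ and $\bar q_j$ in case (II) are real.

\begin{prop}\label{prop:sign}
In case (II), we have $g_i(\bar o)\,g_j(\bar q_j)>0$ for all $i<j$.
\end{prop}
\begin{proof}
We may assume that $j\geq 2$. Put $D=d_1+\cdots+d_{j-1}$ and $s=D+d_j$. All of $h_1,\ldots,h_d$ are attached in our line problem. Apply Lemma \ref{lemma:step} $s$ times, and denote the resulting reduction to $C_s$ by a tilde. We first show that
\begin{equation}\label{eqn:collide}
\tilde q_j=\tilde o\neq\tilde\xi\qquad\text{in }\PP(V).
\end{equation}

None of $h_1,\ldots,h_s$ is attached to $\bar\xi$. This point therefore stays free, which gives $\tilde o\neq\tilde\xi$. By \eqref{eqn:lead}, a point of $\PP(E_\nu)$ at which $h_{s'}$ vanishes has its reduction modulo $t_{s'}$ in $\PP(E_{\nu-1})$. Hence $\tilde o\in\PP(E_{n-D})$ and $\tilde q_j\in\PP(E_{n-d_j})$. Suppose that $\tilde q_j\neq\tilde o$. Since $D\geq d_j$ by \eqref{eqn:order}, it follows that $\tilde L\subset E_{n-d_j}$. The triple $(\tilde L,\tilde o,\tilde\xi)$ then lies in a smooth variety over $\QQ$ of dimension
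\[
(n-D-1)+(n-d_j-2)+1=2n-2-s.
\]
Counting as in Proposition \ref{prop:types}, it satisfies
\[
m+\sum_{i>j}d_i=2n-1-s
\]
generic conditions. This contradicts Lemma \ref{lemma:generic} and proves \eqref{eqn:collide}.

Let $\|\cdot\|$ be the maximum norm on vectors over the ordered field $R_0$. The difference $\bar q_j-\bar o$ is a multiple of $\bar\xi$. By \eqref{eqn:collide}, the quotient $\|\bar q_j-\bar o\|/\|\bar o\|$ must then reduce to zero in $R_s$, and hence also in $R_d$. So the vectors $\bar o/\|\bar o\|$ and $\bar q_j/\|\bar o\|$ have the same non-zero reduction $\hat o$ over $R_d$.

The point $[\hat o]$ belongs to the solution obtained by applying Lemma \ref{lemma:step} $d$ times. The attached forms of that line problem are among $g_{j+1},\ldots,g_k$, since $1,\ldots,j$ are horizontal. Thus $[\hat o]$ is defined over $R_{d+j}$. Write $\hat o=\theta o^*$, where $\theta\in R_d$ and $o^*$ is a vector over $R_{d+j}$ whose last non-zero coordinate is $1$. For $i\leq j$, the element $t_{d+i}$ is infinitesimal over $R_{d+j}$, so $g_i(o^*)>0$ by \eqref{eqn:lead}. The coefficients of the $g_i$ lie in $R_d$. It follows that $g_i(\bar o)$ and $g_j(\bar q_j)$ both have the sign of $\theta$.
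\end{proof}

\subsection{Lifting}
\begin{thm}\label{thm:real}
Every solution is defined over $R_0\pui{\tau}$. Consequently, Theorem \ref{thm:main} holds.
\end{thm}
\begin{proof}
The system \eqref{eqn:tan}, \eqref{eqn:inc} consists of $2n-1+k$ equations. It has the same number of unknowns: the coordinates on $\Fl$, together with $\alpha$, $\lambda$ and the $u_i$. In each case of Proposition \ref{prop:types} we make a real change of variables, after which the solution reduces to a real transverse solution of the reduced system. Lemma \ref{lemma:lift} then shows that the solution is real.

\emph{Case (I).} For vertical $i$, the equations \eqref{eqn:inc} reduce to $w_i(q_i)=g_i(q_i)=0$. For polar $i$, set $y_i=1/u_i$, so that $\bar y_i=0$. Then \eqref{eqn:inc} becomes
\[
w_i(\xi+y_i\eta)=0,\qquad \tau^i\lambda(1-\alpha y_i)^2=y_i\,g_i(\xi+y_i\eta).
\]
Since $g_i(\bar\xi)\neq 0$, the reduced equations are locally equivalent to $y_i=0$ and $w_i(\xi)=0$. Apart from the equations $y_i=0$, the reduced system is thus the line problem of Proposition \ref{prop:types}, whose solutions are real and transverse.

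\emph{Case (II).} Set $\lambda=\tau^{-j}\lambda'$, so that $|\lambda'|=1$. After multiplication by $\tau^j$, the equations \eqref{eqn:tan} reduce to $4\lambda'v_l(o)=0$. The indices $i>j$ have $|\tau^i\lambda|<1$, and we treat them as in case (I). For $i=j$ we have
\[
w_j(q_j)=0,\qquad \lambda'(u_j-\alpha)^2=g_j(q_j).
\]
For $i<j$, set $u_i=\alpha+\tau^{(j-i)/2}y_i$. Then $|y_i|=1$ by \eqref{eqn:hor}, and \eqref{eqn:inc} reduces to
\[
w_i(o)=0,\qquad \lambda'y_i^2=g_i(o).
\]
The reduced system consists of the line problem, followed by one equation for $\lambda'$ and one for each $y_i$. Each of the latter equations has non-zero derivative in its own variable, since $\bar u_j\neq\bar\alpha$, and $\bar y_i\neq 0$ for $i<j$. So the reduced solution is transverse. The value $\bar\lambda'$ is real, and for $i<j$ Proposition \ref{prop:sign} gives
\[
\bar y_i^{\,2}=(\bar u_j-\bar\alpha)^2\,\frac{g_i(\bar o)}{g_j(\bar q_j)}>0.
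\]
Hence the reduced solution is real.

\emph{Case (III).} Use the variables $\mu=\lambda\alpha$ and $\alpha'=\tau^j\alpha$, both of absolute value one. The reductions of the equations \eqref{eqn:tan2} are locally equivalent to the vanishing of the forms \eqref{eqn:forms} at $\xi$, together with $4\mu=-v_{l_0}(\xi)$. The second equation of \eqref{eqn:inc} becomes
\begin{equation}\label{eqn:inc3}
\tau^{i-j}\mu\alpha'\left(1-\tau^ju_i/\alpha'\right)^2=g_i(q_i).
\end{equation}
For $i=j$ it reduces to $\mu\alpha'=g_j(q_j)$. For vertical $i$ it forces $i>j$, and it reduces to $g_i(q_i)=0$.

Let $i$ be polar. The right side of \eqref{eqn:inc3} has absolute value $|u_i|$. We cannot have $|u_i|=|\tau^{-j}|$, since the left side would then have absolute value at most $|\tau^{i-j}|$. If $|u_i|<|\tau^{-j}|$, then $|u_i|=|\tau^{i-j}|$ and $i<j$. If $|u_i|>|\tau^{-j}|$, then $|u_i|=|\tau^{-i-j}|$. Accordingly, set $u_i=\tau^{i-j}y_i$ or $u_i=\tau^{-i-j}y_i$, so that $|y_i|=1$. After clearing powers of $\tau$, the equations \eqref{eqn:inc} reduce to $y_iw_i(\xi)=0$ together with, respectively,
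\[
\mu\alpha'=y_i\,g_i(\xi)\qquad\text{or}\qquad \mu y_i^2=\alpha'y_i\,g_i(\xi).
\]
Locally, the reduced system is therefore the line problem, followed by equations that express $\mu$, $\alpha'$ and the $y_i$ as real rational functions of the preceding variables. So the reduced solution is real and transverse. This proves the first claim.

For the second claim, consider the affine space of coefficients of the equations of $H_1,\ldots,H_m$ and $A_1,\ldots,A_k$. It has a dense Zariski open subset $U$, defined over $\QQ$, on which the number of solutions is the characteristic number $N$. The coefficients of our configuration are algebraically independent over $\QQ$, so it lies in $U$. We have shown that over the real closed field $R_0\pui{\tau}$ there is a point of $U$ with $N$ distinct real solutions. This is a first-order statement. By the Tarski--Seidenberg principle \cite[\S5.2]{BCR}, it also holds over $\RR$.
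\end{proof}

\begin{ex}[Example \ref{ex:one} continued]\label{ex:three}
For conics in $\PP^3$, the line problems take place in the plane $\PP(V)$. A polar index requires $[\xi]$ to lie on a line, and a vertical index requires $\PP(L)$ to pass through a point.

Take $r=1$, so that $k=5$ and only case (II) occurs. For $j=2$, there are six flags, one for each way of making the indices $3,4,5$ polar or vertical with both classes present. For $j=3$, the point $\bar o$ is fixed and there are three flags. No other value of $j$ occurs. Allowing for the signs of $\bar y_1,\ldots,\bar y_{j-1}$, we obtain $2\cdot 6+4\cdot 3=24$ reduced solutions. The same count for the other values of $r$ gives the following table, whose totals are Schubert's numbers.
\[
\begin{array}{lrrrrrr}
\toprule
r&1&2&3&4&5&6\\
\midrule
\text{(I)}&0&0&6&9&8&4\\
\text{(II)}&24&12&3&0&0&0\\
\text{(III)}&0&16&15&7&0&0\\
\midrule
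\text{total}&24&28&24&16&8&4\\
\bottomrule
\end{array}
\]
\end{ex}

\begin{rem}\label{rem:open}
Our argument uses the point condition in an essential way. A conic that misses the center of projection projects to a conic, which meets a hyperplane twice. The analogue of $q_j$ can then approach the second intersection point, and \eqref{eqn:collide} fails. We do not know whether every characteristic number of conics without a point condition is attained over $\RR$.
\end{rem}

\begin{thebibliography}{BBM14}

\bibitem[BBM14]{BBM}
B.~Bertrand, E.~Brugall\'e, and G.~Mikhalkin, \emph{Genus 0 characteristic numbers of the tropical projective plane}, Compos. Math. \textbf{150} (2014), 46--104.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[Ber08]{bertrand}
B.~Bertrand, \emph{Real Zeuthen numbers for two lines}, Int. Math. Res. Not. IMRN (2008).

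\bibitem[BFS21]{BFS}
T.~Brysiewicz, C.~Fevola, and B.~Sturmfels, \emph{Tangent quadrics in real 3-space}, Le Matematiche \textbf{76} (2021), 355--367.

\bibitem[BM07]{BM}
E.~Brugall\'e and G.~Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 329--334.

\bibitem[BP13]{BP}
E.~Brugall\'e and N.~Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. \textbf{15} (2013), 2139--2164.

\bibitem[Ful84]{fulton-cbms}
W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conference Series in Mathematics, vol.~54, Amer. Math. Soc., Providence, 1984.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, Berlin, 1998.

\bibitem[Pan99]{pand}
R.~Pandharipande, \emph{Intersections of $\QQ$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\PP^r,d)$ and enumerative geometry}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1481--1505.

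\bibitem[RTV97]{RTV}
F.~Ronga, A.~Tognoli, and T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem[Sch79]{schubert}
H.~Schubert, \emph{Kalk\"ul der abz\"ahlenden Geometrie}, Teubner, Leipzig, 1879.

\bibitem[Sot97]{sottile-lines}
F.~Sottile, \emph{Enumerative geometry for the real Grassmannian of lines in projective space}, Duke Math. J. \textbf{87} (1997), 59--85.

\bibitem[Sot00]{sottile-flag}
F.~Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. \textbf{48} (2000), 573--592.

\bibitem[Vak06]{vakil}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}
\end{document}
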